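\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NG}{\mathsf{N}}

\begin{document}
\title{Optimal Partial Assembly of Shotgun Reads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shotgun sequencing when the reads do not determine the sequence, and ask how much of it can still be assembled. The sequence is memoryless of length $n$, and the reads have length $\beta\ln n$. For noiseless reads at coverage depth $\gamma\ln n$, we show that the optimal contig length (N50) is $n^{\nu+o(1)}$, where $\nu$ is given explicitly by the R\'enyi entropies of orders between $1$ and $2$. For uniform letters and symmetric substitution errors, the exponent is unchanged if a read carries more than $\ln n$ nats of information, and is zero if it carries less. At constant depth, and for general memoryless noise including insertions and deletions, we identify the optimal contigs themselves: They are the maximal sets of reads whose multivariate mutual information exceeds $\ln n$. These contigs can be long even when no overlap between two reads is detectable.
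\end{abstract}

\section{Introduction}

Suppose that several copies of a book were shredded, and that only one sack of strips was saved. The book cannot be restored, but some of its passages can. How long are these passages, and which strips make them up? This is the usual situation in DNA shotgun sequencing. An assembler returns a collection of stretches of the genome, called \emph{contigs}, and it is judged by their typical length, the \emph{N50}. In this paper, we determine the fundamental limits of such a \emph{partial assembly} of a memoryless sequence.

\subsection{Motivation and Background: From Islands to Contigs}

Let $m$ reads of length $\ell=\beta\ln n$ be sampled from a sequence of length $n$, so that the coverage depth is $c=m\ell/n$. Lander and Waterman \cite{LW88} showed that the reads form about $me^{-c}$ overlapping groups, or \emph{islands}. If only overlaps longer than $\theta\ell$ are noticed, the count becomes $me^{-c(1-\theta)}$. In their theory, $\theta$ is a free parameter.

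The information-theoretic work that followed mostly concerns complete assembly. Motahari, Bresler and Tse \cite{MBT} proved that the thresholds for noiseless reads are $c=\ln n$ and $\beta=2/H_2$, where $H_\alpha$ is the order-$\alpha$ R\'enyi entropy of a letter. The same thresholds hold under moderate substitution noise \cite{MRTM}. Conditions for a given genome appear in \cite{BBT}, and approximate reconstruction under adversarial edits is studied in \cite{GMR}. Partial assembly was considered in \cite{SKXCT}, through a distortion measure on assembly graphs. There are also capacity results for sequences taken from a code \cite{RVS,LR}. To the best of our knowledge, the optimal contig length below the thresholds has not been determined.

Luria and Weinberger \cite{LW25} approached this regime through a single pair of reads. They proved that the optimal detector finds the overlaps longer than $(\ln n)/H_1$ for noiseless reads, and those longer than $(\ln n)/I(Y;\tilde Y)$ under substitution noise, where $Y,\tilde Y$ are two observations of one letter. They pointed out the contrast between $H_1$ here and $H_2$ in \cite{MBT}. They then asked for the limits of contig reconstruction without full coverage, and noted that noisy reads are the harder case, since several reads of a letter denoise each other. They also asked about insertions and deletions.

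\subsection{Our Results}

Our first result concerns depth $c=\gamma\ln n$. For noiseless reads, we show that the optimal N50 is $n^{\nu+o(1)}$, where
\begin{equation}\label{eq:nu}
\nu:=1\wedge\max_{1\le\alpha\le2}\ \min\bigl\{1-\alpha(1-\gamma),\ (\alpha-1)(\beta H_\alpha-1)\bigr\}.
\end{equation}
This holds for all $\beta,\gamma>0$. The exponent is positive exactly when $\beta>1/H_1$, which is the threshold of \cite{LW25}. It equals $1$ exactly when $\gamma\ge1$ and $\beta\ge2/H_2$, which are the thresholds of \cite{MBT}. The two known results are thus the two ends of one formula. At low depth, (\ref{eq:nu}) says that the sequence breaks into about
\begin{equation}\label{eq:power}
(me^{-c})^{\alpha}\ \text{ contigs},\qquad\text{where }\ \|P\|_\alpha=e^{-m/n}
\end{equation}
and $P$ is the distribution of a letter. So the Lander--Waterman count has to be raised to a power. For uniform letters and symmetric substitution errors, we show that the optimal exponent is still $\nu$ if $\beta I(X;Y)>1$, and is $0$ if $\beta I(X;Y)<1$.

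Our second result concerns constant depth, and allows general memoryless noise, including insertions and deletions. Call a set of reads \emph{solid} if every partition of it into $j\ge2$ groups leaves more than $(j-1)\ln n$ nats of dependence between the groups. We show that the maximal solid sets can be recovered, and that no algorithm can join two of them, in both cases apart from a negligible fraction of the reads. For two reads, solidity is the condition of \cite{LW25}. However, large sets are solid as soon as $\beta I(X;Y)>1$, which is weaker than $\beta I(Y;\tilde Y)>1$. So pairwise overlap detection is not the limit of assembly, and at large depth the optimal contigs are longer than those built from pairs by a factor that can be exponential in $c$.

\subsection{Paper Outline}

Sec.~\ref{sec:form} defines the model. Sec.~\ref{sec:clean} treats noiseless reads, and Sec.~\ref{sec:noisy} treats noisy reads. Sec.~\ref{sec:conc} lists the cases that remain open. All proofs are in the appendices.

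\section{Problem Formulation}\label{sec:form}

\subsection{Notation conventions}

Logarithms are natural. For a p.m.f. $P$ we write $\|P\|_\alpha:=(\sum_aP(a)^\alpha)^{1/\alpha}$ and $H_\alpha:=\frac{\alpha}{1-\alpha}\ln\|P\|_\alpha$, and $H_1$ is the Shannon entropy. For a word $u$, $P(u)$ is its product probability. We write $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence, $X_i^j:=(X_i,\dots,X_j)$, $[k]:=\{1,\dots,k\}$ and $a\wedge b:=\min\{a,b\}$. An event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$.

\subsection{Problem Setting}

The sequence $X$ is circular, with sites $\mathbb Z_n$. Its letters are i.i.d. with a p.m.f. $P$ of full support on a finite alphabet $\cX$, where $|\cX|\ge2$. A substring of $X$ is called a \emph{window}. Let $\ell=\lceil\beta\ln n\rceil$. The numbers of reads that start at the different sites are i.i.d. Poisson with mean $\lambda:=c/\ell$, independently of $X$, and $m:=\lambda n$.

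A \emph{reading kernel} gives, for each $a\in\cX$, a distribution $W_a$ on the finite words over a finite alphabet. The empty word is allowed, and the length of the word is assumed to have an exponential tail. A read that starts at $s$ is formed by replacing each letter $a$ of $X_s^{s+\ell-1}$ by an independent sample of $W_a$, and concatenating the results. Different reads have independent noise. This model covers substitutions, erasures, insertions and deletions. We speak of a \emph{substitution kernel} if all words have length one, and then write $P_Y:=\sum_aP(a)W_a$. An assembler knows the parameters of the model and receives the reads in random order.

Our measure of contig length follows the NGA50 statistic \cite{QUAST}, in which contigs are broken at their wrong joins.

\begin{defn}[Contiguity]
An assembler outputs strings of total length at most $2n$. An interval of sites is \emph{$\delta$-assembled} if its window can be turned into a substring of an output string by substitutions, insertions and deletions, with at most $\delta\ell$ edits on any $\ell$ consecutive sites. The \emph{contiguity} $\NG_\delta$ is the largest $L$ such that at least half of the sites lie in $\delta$-assembled intervals of length at least $L$.
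\end{defn}

At constant depth a letter is seen only a few times, and so we will ask instead which reads belong together. Two reads \emph{overlap} if they cover a common site. The \emph{islands} are the connected components of this relation.

\section{Partial Assembly for Noiseless Reading Kernels}\label{sec:clean}

Throughout this section, $c=\gamma\ln n$ for a constant $\gamma>0$.

\subsection{The Greedy Assembly Rule}

We use the version of the greedy algorithm that may close cycles \cite{Blum}. Its input is a set of strings of a common length $k$, and a tolerance $\Delta\ge0$. Each string has a left end and a right end. The algorithm runs in rounds $t=k-1,k-2,\dots,0$. In round $t$, as long as this is possible, it links an unused right end to an unused left end such that the corresponding suffix and prefix of length $t$ differ in at most $2\Delta$ places.

After round $0$ all ends are used, and the links form cycles. Each cycle is opened at one link, and its strings are laid out according to their overlaps. The algorithm picks a minimal subfamily of strings that covers the layout, and copies each output letter from one of these. For noiseless reads, the input is the set of distinct reads, with $k=\ell$ and $\Delta=0$.

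\subsection{Contiguity Analysis}

We first state what this rule achieves, and then a matching converse.

\begin{thm}\label{thm:ach}
Suppose that the reads are noiseless and $\nu>0$. For every $\epsilon>0$, the greedy rule has $\NG_0\ge n^{\nu-\epsilon}$ w.h.p.
\end{thm}

\paragraph*{The dependence of the exponent on the R\'enyi entropies}
Consider a place where consecutive reads overlap only in a word $u$ of length $t$. The number of such places is about $N_u=ne^{-\lambda(\ell-t)}P(u)$. Such a place is ambiguous if there is another one with the same word. The number of ambiguous places is therefore about
\[
\sum_u\min\{N_u,N_u^2\}=\sum_u\ \min_{1\le\alpha\le2}N_u^\alpha,
\]
and this leads to (\ref{eq:nu}). Note that an overlap competes only with the ends that longer overlaps have left unused. For this reason, the assembler can use overlaps that are too short for the single-pair detector of \cite{LW25}.

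\paragraph*{The dependence of the exponent on the depth}
Let $\beta H_1>1$ and $\gamma<1$. The first term in (\ref{eq:nu}) decreases in $\alpha$, and the second is concave and vanishes at $\alpha=1$. For small $\gamma$, the optimum is at their crossing $\|P\|_\alpha=e^{-\gamma/\beta}$, which gives (\ref{eq:power}). Once the crossing reaches the maximizer of the second term, further reads do not improve the exponent. If $\beta<2/H_2$, this happens at some $\gamma<1$, before the sequence is covered.

\paragraph*{The main ideas of the proof}
The analysis in \cite{MBT} bounds the probability of the first wrong link. Here there may be polynomially many, and each of them leaves unused ends that cause further wrong links. We show deterministically that such errors spread along two chains and do not branch (Lemma \ref{lem:greedy}). They therefore cost only a factor $2\ell$, and it suffices to count the ambiguous places.

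\begin{example}[Uniform letters]
Let $B:=\beta\ln|\cX|>1$. For $\gamma\le1$,
\[
\nu=\min\Bigl\{\frac{\gamma(B-1)}{B-\gamma},\ B-1\Bigr\},
\]
and for $\gamma\ge1$, $\nu=1\wedge(B-1)$. If $B<2$, then the exponent stops growing at $\gamma=B/2$.
\end{example}

The converse holds for the longest contig, and even if a constant rate of edits is tolerated.

\begin{thm}\label{thm:conv}
There is $\delta_0>0$, depending only on $P$, with the following property. For every reading kernel, every assembler and every $\epsilon>0$, w.h.p. no interval longer than $n^{\nu+\epsilon}$ is $\delta_0$-assembled.
\end{thm}

\paragraph*{The main ideas of the proof}
Exchanging the continuations of two ambiguous places leaves the reads unchanged \cite{Ukk,BBT}. However, one exchange splits the circle in two, and so the valid exchanges are not independent. We remove this constraint by letting the successor of a site be given by a uniformly random permutation. The exchanges for different words are then independent. A random permutation is a single cycle with probability $1/n$, so returning to the true model costs only a factor $n$.

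\section{Partial Assembly for Noisy Reading Kernels}\label{sec:noisy}

Let $Y^{(1)},Y^{(2)},\dots$ be independent noisy readings of the same word $X_1^k$, and define
\[
I_d:=\lim_{k\to\infty}\frac1kI\bigl(X_1^k;Y^{(1)},\dots,Y^{(d)}\bigr),\qquad h:=\lim_{k\to\infty}\frac1kH\bigl(Y^{(1)}\mid X_1^k\bigr).
\]
The limits exist since $H(Y^{(1)},\dots,Y^{(d)})$ and $H(Y^{(1)}\mid X_1^k)$ are subadditive in $k$. The joint entropy rate of $d$ readings is $I_d+dh$. The sequence $I_d$ is nondecreasing with $I_0=0$, and it is concave by exchangeability. We denote its limit by $I_\infty\le H_1$. For a substitution kernel these are single-letter quantities, with $I_1=I(X;Y)$ and $2I_1-I_2=I(Y;\tilde Y)$.

\subsection{Contiguity at Logarithmic Depth}

For a substitution kernel, let
\[
E:=\beta\cdot\min\Bigl\{D(Q\|P):\ \beta\sum_aQ(a)D(W_a\|P_Y)\le1\Bigr\},
\]
with $\min\emptyset=\infty$.

\begin{thm}\label{thm:noisyach}
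Let $c=\gamma\ln n$. Consider a substitution kernel in which no $W_a$ is a mixture of the others, and suppose that $\beta I_1>1$. For all $\delta,\epsilon>0$, there is a polynomial-time assembler with $\NG_\delta\ge n^{(\nu\wedge E)-\epsilon}$ w.h.p.
\end{thm}

\begin{thm}\label{thm:nothing}
For any reading kernel with $\beta I_1<1$, and any depth $c\le n^{o(1)}$, every assembler has $\NG_{\delta_0}=O(\ln^2n)$ w.h.p.
\end{thm}

\paragraph*{The dependence of the exponent on the noise}
By Theorem \ref{thm:conv}, Theorem \ref{thm:noisyach} is tight whenever $E\ge\nu$. Since $\nu\le\gamma$ and $E>0$, this holds for all small $\gamma$. It holds for all $\gamma$ if $\beta\min_aD(W_a\|P_Y)>1$. For uniform letters and symmetric errors, every $D(W_a\|P_Y)$ equals $I_1$. The optimal exponent then jumps from $0$ to its noiseless value at $\beta=1/I_1$.

\paragraph*{The main ideas of the proofs}
As in \cite{MRTM}, we denoise groups of reads and then apply the greedy rule. Theorem \ref{thm:nothing} follows from a soft-covering estimate, which shows that all the reads together carry only $o(n)$ nats about the sequence.

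\subsection{The Optimal Contigs at Constant Depth}

From here on $c$ is a constant, and the kernel is general. For a set $S$ of reads, let $d_S(i)$ be the number of its reads that cover site $i$. For disjoint sets $S_1,\dots,S_j$, define
\[
\rho(S):=\frac1{\ln n}\sum_{i\in\mathbb Z_n}I_{d_S(i)},\qquad T(S_1,\dots,S_j):=\sum_{a=1}^j\rho(S_a)-\rho\Bigl(\bigcup_{a=1}^jS_a\Bigr).
\]
Both depend only on the positions of the reads. In units of $\ln n$, $\rho(S)$ is the information that $S$ carries about the sequence, and $T$ is the total correlation between the groups.

\begin{defn}[Solid set]
A nonempty set of reads is \emph{solid} if $T(S_1,\dots,S_j)>j-1$ for every partition of it into $j\ge2$ nonempty parts. A \emph{solid contig} is a maximal solid set.
\end{defn}

The minimum of $T/(j-1)$ over partitions is the multivariate mutual information, which originates in secret-key generation \cite{CN}. The next lemma is a known property of clustering by this quantity \cite{Chan}, and we include its short proof.

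\begin{lem}\label{lem:part}
The solid contigs partition the reads, and each is connected by overlaps. Any $j\ge2$ distinct solid contigs satisfy $T\le j-1$.
\end{lem}

In the following two theorems, we fix $P$, the kernel and $c$, and exclude a countable set of values of $\beta$. These are the values at which a tie $T=j-1$ has positive limiting probability.

\begin{thm}\label{thm:constach}
For every $\epsilon>0$, a polynomial-time algorithm partitions the reads so that, for all large $n$, the expected number of reads whose part is not exactly their solid contig is at most $\epsilon m$.
\end{thm}

\begin{thm}\label{thm:constconv}
Let any algorithm assign to each read a list of at most $n^{o(1)}$ reads. The expected number of reads whose list contains a read from the same island, but from a different solid contig, is $o(m)$.
\end{thm}

\paragraph*{The main ideas of the proofs}
There are about $n^{j-1}$ ways to add $j-1$ unrelated groups to a given group, and this explains the threshold. For the converse, a test between two groups does not suffice: Each solid contig may be easy to attach once all the others are joined, although no two can be joined first. We therefore break an island into all of its solid contigs at once, and move them to uncovered parts of the sequence. We then bound the number of plausible islands that contain a proposed link, using the moment method for subgraph counts \cite{JOR}. A related decomposition governs the recovery of planted subgraphs \cite{LPRZ}.

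We next compute the length of the solid contigs at large depth.

\begin{prop}\label{prop:large}
If $\beta I_1<1$, then for large $n$ every solid contig is a single read. If $\beta I_1>1$, let $\theta:=1/(\beta I_\infty)$, and let $L$ be the largest span of a solid contig that covers a given site. Then, for every $\epsilon>0$,
\[
\lim_{c\to\infty}\liminf_{n\to\infty}\P\Bigl[e^{c(1-\theta-\epsilon)}\le L/\ell\le e^{c(1-\theta+\epsilon)}\Bigr]=1.
\]
\end{prop}

\begin{example}[Noiseless reads]
Here $I_d=H_1$ for all $d\ge1$. The solid contigs are the maximal chains whose consecutive overlaps exceed $(\ln n)/H_1$. So, if $\beta H_1>1$, the Lander--Waterman formula is optimal with $\theta=1/(\beta H_1)$.
\end{example}

\begin{example}[Substitutions]
Take four uniform letters and symmetric errors of probability $0.15$. Then $I(Y;\tilde Y)\approx0.506$, $I_1\approx0.799$ and $I_\infty=\ln4$. At $\beta=1.6$ no pair is solid, even if its reads start at the same site. Nonetheless, the length of the optimal contigs grows as $e^{(1-\theta)c+o(c)}$, with $1-\theta\approx0.55$. This is the same rate as without noise.
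\end{example}

\begin{example}[Deletions]
Take uniform bits and any deletion probability below $1$. Here $I_1>0$ \cite{JP}. Moreover, a random word of length $k$ can be recovered with probability $1-o(1)$ from $d=\exp(O(\ln^{1/3}k))$ readings \cite{HPPZ}. Revealing the boundaries of blocks of length $k$ in $d$ readings costs at most $d\ln(k+1)=o(k)$ nats per block. Hence $I_\infty=\ln2$, and for $\beta>1/I_1$ the growth rate is again the noiseless one.
\end{example}

\section{Conclusion}\label{sec:conc}

We found the optimal contiguity exponent at logarithmic depth, and the optimal contigs at constant depth. Several cases remain open.

First, for asymmetric substitution kernels with $E<\nu$, Theorems \ref{thm:conv} and \ref{thm:noisyach} do not meet. The gap comes from rare regions whose reads carry unusually little information.

Second, for insertions and deletions at logarithmic depth we have proved only the converse bounds. Our method would require denoising atypical windows as well as typical ones.

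Third, we assumed a single memoryless sequence. Lemma \ref{lem:greedy} holds for every sequence, and it may be a starting point for sources with memory and for mixtures of genomes.

\appendices

\section{Proofs for Section \ref{sec:clean}}

\subsection{Proof of Theorem \ref{thm:ach}}

We argue in a form that will also serve for noisy reads. Suppose that each input string of the greedy rule has a \emph{home}, namely a site $s$ such that the string is within Hamming distance $\Delta$ of $X_s^{s+k-1}$. Suppose also that different strings have different homes.

If $s$ and $s^+$ are consecutive homes, we call the right end at $s$ and the left end at $s^+$ \emph{partners}, and say that they are \emph{due} in round $k-(s^+-s)$. This number may be negative. A link is \emph{right} if it joins partners in the round in which they are due, and \emph{wrong} otherwise. A site is \emph{$t$-bare} if none of the $k-t-1$ sites before it is a home. A link from $s$ to $s'$, made in round $t$, is \emph{primary} if $b:=s+k-t$ and $s'$ are distinct and are both $t$-bare. In that case, the windows of length $t$ at $b$ and $s'$ differ in at most $4\Delta$ places.

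\begin{lem}\label{lem:greedy}
The number of wrong links is at most $2k$ times the number of primary links.
\end{lem}
\begin{IEEEproof}
Consider a wrong link from $s$ to $s'$, made in round $t$. Suppose that both its ends are due in rounds at most $t$. Then $b$ and $s'$ are $t$-bare. Also $b\ne s'$, since otherwise the link would be right. So the link is primary.

Otherwise, choose an end of the link that was due in a round $t'>t$, and call it the \emph{late} end. In round $t'$ this end matched its partner, and yet it remained unused. So the partner was taken, in a round at least $t'$, by another link, which must be wrong. Call that link the \emph{parent}. Following parents, we always arrive at a primary link.

Each end of a link yields at most one child, namely the link that contains its partner. A late end yields no child, since its partner lies in an earlier link. So a primary link has at most two children, and any other link has at most one. Rounds strictly decrease from parent to child. Hence, a primary link has at most $2(k-1)$ descendants.
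\end{IEEEproof}

In the next lemma, $0\le\epsilon\le1/2$, $\Delta=\lfloor\epsilon\ell\rfloor$, $k=\ell-\Delta$ and $q_t:=e^{-\lambda(\ell-t)}$. The symbol $\xi$ denotes quantities, possibly different at each occurrence, that vanish as $n\to\infty$ and then $\epsilon\to0$.

\begin{lem}\label{lem:general}
Let $\cZ\subseteq\cX^k$ be computed from the reads. Let some sites be designated \emph{supported}, and some \emph{excluded}. Call a site \emph{$t$-dry} if none of the $k-t-1$ sites before it is supported, so that every site is $k$-dry. Suppose that $\nu':=\nu\wedge E'>0$ for some $E'$, and that:
\begin{enumerate}
\item W.h.p., every $z\in\cZ$ is within Hamming distance $\Delta$ of a window.
\item If $s$ is supported and not excluded, then $X_s^{s+k-1}\in\cZ$.
\item Given $X$, a site is $t$-dry with probability at most $n^\xi q_t$, and these events are independent for two sites more than $2\ell$ apart.
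\item The expected number of excluded sites is at most $n^{1-\nu'+\xi}$.
\end{enumerate}
Apply the greedy rule to a maximal subset of $\cZ$ whose pairwise Hamming distances exceed $2\Delta$. Then, for small $\epsilon$, $\NG_{6\epsilon}\ge n^{\nu'-\xi}$ w.h.p.
\end{lem}
\begin{IEEEproof}
By assumption 1, we may give each chosen string a home. The homes are distinct because the strings are more than $2\Delta$ apart. For $0\le t\le k$, call a site a \emph{$t$-trap} if it is $t$-dry and its window of length $t$ is within Hamming distance $4\Delta$ of that of another $t$-dry site.

\emph{Counting the traps:} Let $\alpha$ attain the maximum in (\ref{eq:nu}), and set
\[
\Sigma_t:=\sum_{u\in\cX^t}\bigl(nq_tP(u)\bigr)^\alpha=(nq_t)^\alpha e^{-(\alpha-1)tH_\alpha}.
\]
This is log-linear in $t$, so $\Sigma_t\le\max\{\Sigma_0,\Sigma_\ell\}\le n^{1-\nu}$.

First consider the traps for which the other site is more than $2\ell$ away. The Hamming ball of radius $4\Delta$ around $u$ has probability at most $n^\xi P(u)$. We condition on the window at the trap and use assumption 3. The expected number of these traps is at most
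\[
n^{1+\xi}\sum_uP(u)\,q_t\min\bigl\{1,\ n^{1+\xi}q_tP(u)\bigr\}\le n^\xi\Sigma_t,
\]
where we used $\min\{1,y\}\le y^{\alpha-1}$.

Now let the two sites be at most $2\ell$ apart. As in \cite{MBT}, the $t$ compared pairs of letters include at least $t/2$ disjoint pairs. So the windows are within distance $4\Delta$ with probability at most $n^\xi e^{-tH_2/2}$. The expected number of these traps is at most
\[
n^{1+\xi}q_te^{-tH_2/2}=n^\xi\Bigl(\sum_u\bigl(nq_tP(u)\bigr)^2\Bigr)^{1/2}\le n^\xi\Sigma_t^{1/\alpha}.
\]
Altogether, the expected number of traps over all $t$ is at most $n^{1-\nu+\xi}$.

\emph{Counting the wrong links:} Call a site \emph{lost} if it is supported but is not a home. If a lost site is not excluded, then its window lies in $\cZ$. By maximality, it is within $2\Delta$ of a chosen string, and so within $3\Delta$ of the window at another site. Such a site is thus a $k$-trap. Hence, the expected number of lost sites is at most $n^{1-\nu'+\xi}$.

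A $t$-bare site that is not $t$-dry lies at most $k$ sites after a lost one. The primary links of a single round have distinct sites $b$, and distinct sites $s'$. If both sites of such a link are $t$-dry, then $b$ is a $t$-trap. So the number of primary links is at most the number of traps plus $2k^2$ times the number of lost sites. By Lemma \ref{lem:greedy} and Markov's inequality, the number $w$ of wrong links is w.h.p. at most $n^{1-\nu'+\xi}$.

\emph{The output:} A cycle without a wrong link contains all the strings, so there are at most $w+1$ cycles. Removing the wrong links and the opened links leaves at most $2w+1$ runs of right links. The output length is therefore at most $n+k(2w+1)\le2n$.

Consider a run from home $s$ to home $s'$. The part of the layout that corresponds to $[s+k,s')$ is covered only by strings of this run, each at its true position. A minimal cover contains each point at most twice, so any $\ell\le2k$ consecutive positions meet at most six of its strings. Thus $[s+k,s')$ is $6\epsilon$-assembled.

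Apart from $2k$ sites per run, every site outside these intervals is $0$-bare. The expected number of $0$-dry sites is at most $n^{1-\gamma+\xi}$, so w.h.p. there are $o(n)$ sites that are $0$-bare. Finally, the intervals shorter than $n/((w+1)\ln n)$ cover $o(n)$ sites. The claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
Use Lemma \ref{lem:general} with its parameter $\epsilon$ equal to $0$, so that $\xi=o(1)$, and with $E'=\infty$. Let $\cZ$ be the set of reads, exclude no site, and let a site be supported if a read starts there. A site is then $t$-dry with probability at most $e^\lambda q_t$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:conv}}

Let $D_0:=\ell\lceil\ln n\rceil$. By counting edit scripts, we may choose $\delta_0\in(0,1/6)$, depending only on $P$, such that uniformly over strings $z$,
\begin{equation}\label{eq:far}
\P\bigl[X_1^{D_0}\text{ is within edit distance }6\delta_0D_0\text{ of }z\bigr]\le e^{-\Omega(D_0)}.
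\end{equation}
So, w.h.p., no two disjoint windows of length $D_0$ are within edit distance $6\delta_0D_0$. We may assume that $\nu<1$ and $4\epsilon<1-\nu$, and prove the claim for the length $L:=n^{\nu+3\epsilon}$. Set $D:=\lceil\ln^3n\rceil$ and $K:=\lceil\ln^2n\rceil$.

\emph{Step 1: The dominant words.} For $0\le\tau\le\beta$ and a p.m.f. $Q$, let
\[
a(\tau,Q):=1-\gamma+\frac{\gamma\tau}\beta+\tau\sum_xQ(x)\ln P(x).
\]
With $H(Q)$ the Shannon entropy of $Q$, the function $\tau H(Q)+\alpha a$ is concave in the vector $\tau Q$ and affine in $\alpha$. Its maximum over $Q$ is $\alpha(1-\gamma+\gamma\tau/\beta)-\tau(\alpha-1)H_\alpha$, which is largest at $\tau=0$ or at $\tau=\beta$. By the minimax theorem and (\ref{eq:nu}),
\[
\max_{\tau,Q}\bigl[\tau H(Q)+\min\{a,2a\}\bigr]=1-\nu.
\]
Fix a maximizer, and let $t:=\lfloor\tau\ln n\rfloor\wedge(\ell-1)$. Let $\cU\subseteq\cX^t$ be a type class whose type tends to $Q$. If $\tau=0$, it consists of the empty word.

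\emph{Step 2: Ambiguous cuts are frequent.} Mark the sites independently with probability $n^{-\epsilon}$. Call a site $b$ a \emph{cut} if all of the following hold: It is marked, the $D$ sites on each side of it are unmarked, no read starts at the $\ell-t-1$ sites before it, and its \emph{word} $X_b^{b+t-1}$ lies in $\cU$. A cut is \emph{ambiguous} if another cut has the same word. A site is a cut with a given word with probability $N/n$, where $N=n^{a-\epsilon+o(1)}$. Therefore,
\begin{equation}\label{eq:many}
|\cU|\min\{N,N^2\}\ge n^{1-\nu-2\epsilon-o(1)}.
\end{equation}

Restrict attention to a grid of sites at spacing $3D$. Their statuses and words are independent. Fix an arc of length $n/4$, and let $\cU'$ be the set of words of its grid cuts. Each $u\in\cU$ lies in $\cU'$ with a common probability $q\ge1-e^{-N'}$, where $N'=\Theta(N/D)$. These events are pairwise negatively correlated, so
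\[
\frac{\operatorname{Var}|\cU'|}{(\E|\cU'|)^2}\le\frac{1-q}{q|\cU|}\le\frac1{N'|\cU|}\to0.
\]
Thus $|\cU'|\ge q|\cU|/2$ w.h.p. Given such a $\cU'$, the grid sites outside the arc are independently cuts with a word in $\cU'$, and by (\ref{eq:many}) this has probability at least $n^{-\nu-2\epsilon-o(1)}$. Every interval of length $L$ avoids one of two fixed opposite arcs. By the Chernoff and union bounds, w.h.p. every such interval contains at least $K+3$ ambiguous cuts.

\emph{Step 3: A long contig predicts the order of the pieces.} The cuts divide the sequence into \emph{pieces}. Each piece starts at a cut and is longer than $D$. Concatenate the output strings. Label an output position $j$ by a piece if the $D_0$ letters from $j$ on are within edit distance $3\delta_0D_0$ of a length-$D_0$ window inside that piece. Ties are broken by the index of the first site of the piece.

Starting from $j$, list the labels $A_0,A_1,\dots$ in order of first appearance, and stop when $K$ of $A_1,A_2,\dots$ start at ambiguous cuts. Call $j$ \emph{successful} if this point is reached and each listed $A_i$, $i\ge1$, directly follows $A_{i-1}$ in the sequence.

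Suppose that an interval of length $L$ is $\delta_0$-assembled. Its edit script maps each position $j$ of the copy to a site $s(j)$, monotonically and with jumps of at most $\ell$. Away from the last $2D_0$ sites, the $D_0$ letters from $j$ on are within edit distance $3\delta_0D_0$ of the window at $s(j)$. So $j$ has a label whenever that window lies inside a piece. Moreover, by the consequence of (\ref{eq:far}), any label of $j$ is a piece that meets this window. Hence, the pieces inside the interval first appear as labels in their true order. On the event of Step 2, some position is then successful.

\emph{Step 4: Success is unlikely.} Let the successor of a site $s$ be $\pi(s)$, for a permutation $\pi$ that is independent of the letters, the marks and the read starts. Define reads, cuts and pieces along $\pi$. If $\pi$ is a uniform $n$-cycle, this is our model up to a renaming of the sites. A uniform permutation is an $n$-cycle with probability $1/n$. So it suffices to show that, for uniform $\pi$, some position is successful with probability $o(1/n)$.

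Fix the letters, the marks and the read starts. Let $\sigma$ permute the cuts that share a word and fix all other sites, and replace $\pi$ by $\sigma\circ\pi$. This changes only the edges that enter cuts. A cut keeps its $D$ successors, and receives the $D$ predecessors of a cut, so it remains a cut with the same word. A marked site that is not a cut has no cut within distance $D$, so its status is also unchanged. A read that enters a cut contains at most $t$ letters from the cut on, so the letters under every read are unchanged.

These replacements therefore partition the permutations into classes, on each of which the cuts, the pieces and the letters under the reads are constant. Condition on the class, and on the randomness of the kernel, the ordering and the assembler. The output and the lists of Step 3 are now fixed. The permutation $\sigma$ is uniform, independently for each word.

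Success of a position prescribes $\sigma^{-1}$ at $K$ ambiguous cuts. If a word has $r\ge2$ cuts, then $i$ prescribed values hold with probability at most $(r-i)!/r!\le2^{-i/2}$. So some position is successful with probability at most $2n\cdot2^{-K/2}=o(1/n)$. \hfill$\blacksquare$

\section{Proofs for Section \ref{sec:noisy}}

Let $p_S$ be the joint p.m.f. of the reads $Y_S$ in a set $S$, given their positions. We write $p$ for the p.m.f. of one read, and $W(y\mid x)$ for its p.m.f. given the underlying window. We will use the following equipartition property, proved by the block-marking method that is standard for synchronization channels \cite{Dob}.

\begin{lem}\label{lem:aep}
Fix $r$ and $\epsilon>0$. Uniformly over the positions of a set $S$ of at most $r$ reads, with probability $1-n^{-\Omega(1)}$,
\[
\bigl|\ln p_S(Y_S)+\rho(S)\ln n+|S|\ell h\bigr|\le\epsilon\ln n.
\]
Likewise, a read $Y$ of $X_1^\ell$ satisfies $|\ln W(Y\mid X_1^\ell)+\ell h|\le\epsilon\ln n$ with probability $1-n^{-\Omega(1)}$.
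\end{lem}
\begin{IEEEproof}
Fix a large constant $b$. Divide the covered sites into blocks of length $b$, on each of which the set of covering reads is constant, and $O(rb)$ leftover blocks of length one. Let $\tilde Y$ denote the reads with the block boundaries marked, and let $\tilde p$ be its p.m.f.

Then $-\ln\tilde p(\tilde Y)$ is a sum of independent variables from finitely many laws. They have exponential moments because the word lengths do. For large $b$, the mean of the sum is within $(\epsilon/4)\ln n$ of $\sum_i(I_{d_S(i)}+d_S(i)h)=\rho(S)\ln n+|S|\ell h$. By the Chernoff bound, the sum is within $(\epsilon/4)\ln n$ of its mean with probability $1-n^{-\Omega(1)}$.

Clearly $\tilde p(\tilde Y)\le p_S(Y_S)$. With probability $1-n^{-\Omega(1)}$, all reads have length $O(\ell)$. They then have at most $e^{O(\ell(\ln b)/b)}\le n^{\epsilon/4}$ possible markings. The markings of conditional probability below $n^{-\epsilon/2}$ have total conditional probability at most $n^{-\epsilon/4}$. For all other markings, $\tilde p(\tilde Y)\ge n^{-\epsilon/2}p_S(Y_S)$. This proves the first claim. The second follows in the same way, using probabilities conditioned on the letters.
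\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:noisyach}}

We verify the assumptions of Lemma \ref{lem:general} for a small $\epsilon>0$, with $E'=E$. Call $z\in\cX^k$ \emph{mappable} if $\sum_iD(W_{z_i}\|P_Y)\ge(1+\epsilon)\ln n$. Exclude the sites whose window is not mappable. By Sanov's theorem and lower semicontinuity, assumption 4 holds.

Say that a word $y$ of length $k$ \emph{fits} $z$ if $W(y\mid z)>0$, and each pair of letters $(a,b)$ occurs in $(z,y)$ a number of times that is within $\zeta k$ of $W_a(b)\,|\{i:z_i=a\}|$. If $\zeta$ is small enough in terms of $\epsilon$, then the following hold uniformly.
\begin{itemize}
\item[(i)] A reading of $z$ fits $z$ with probability $1-o(1)$.
\item[(ii)] An i.i.d. $P_Y$ word fits a mappable $z$ with probability at most $n^{-1-\epsilon/2}$. Indeed, fitting implies $W(y\mid z)\ge n^{1+\epsilon/2}P_Y(y)$.
\item[(iii)] If $x$ and $z$ differ in more than $\Delta$ places, then a reading of $x$ fits $z$ with probability $n^{-\Omega(1)}$.
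\end{itemize}
To see (iii), choose a letter $a$ such that $z_i=a\ne x_i$ in at least $\Delta/|\cX|$ places. Since $W_a$ is not a mixture of the others, some function $f$ has mean $0$ under $W_a$ and mean at least $1$ under every other $W_{a'}$. The sum $\sum_{i:z_i=a}f(y_i)$ then has mean at least $\Delta/|\cX|$, whereas it is $O(\zeta k)$ if $y$ fits $z$. Hoeffding's inequality gives (iii).

Let $\cZ$ consist of the mappable $z$ for which at least $d$ reads contain a substring that fits $z$. The constant $d$ is chosen next. Since $|\cX|^k$ is polynomial in $n$, the set $\cZ$ can be computed in polynomial time.

\emph{Assumption 1:} Nonoverlapping reads are independent. By (ii), the expected number of pairs formed by a mappable $z$ and $r$ pairwise nonoverlapping reads that each contain a fit is at most $|\cX|^k(m\ell n^{-1-\epsilon/2})^r$. This tends to $0$ for a large constant $r$. So, w.h.p., for every $z\in\cZ$, at least $d/r$ of its fitting reads start in one arc of $2\ell$ sites.

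Given $X$, reads have independent noise. By (iii), the expected number of choices of $z$, an arc, and $d'$ reads from this arc, each containing a fit whose source window is more than $\Delta$ from $z$, is at most
\[
n|\cX|^k\bigl(2\lambda\ell^2n^{-\Omega(1)}\bigr)^{d'}.
\]
This tends to $0$ for a large constant $d'$. With $d=rd'$, assumption 1 follows.

\emph{Assumptions 2 and 3:} Let $s$ be supported if at least $d$ of the reads that start in $(s-\Delta,s]$ produce, from the window $X_s^{s+k-1}$, a word that fits this window. Assumption 2 is immediate.

Given $X$, the number of such reads is Poisson with mean $(1-o(1))\lambda\Delta$, by (i). So $s$ is unsupported with probability at most $n^{o(1)}e^{-\lambda\Delta}$. Among any $k-t-1$ consecutive sites, there are $\lceil(k-t-1)/\Delta\rceil=O(1)$ sites at spacing $\Delta$, and these involve disjoint sets of reads. So a site is $t$-dry with probability at most $n^{o(1)}e^{-\lambda(k-t-1)}\le n^\xi q_t$. This event involves only the reads that start in the preceding $\ell$ sites, which gives the required independence.

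Finally, $\beta I_1>1$ implies both $E>0$ and $\nu>0$. The theorem follows from Lemma \ref{lem:general} by taking its parameter $\epsilon$ small. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:nothing}}

Let $Y$ be one read with an unknown uniform start, and let $\Lambda_s:=W(Y\mid X_s^{s+\ell-1})/p(Y)$. By symmetry, we may compute $I(X;Y)$ as if the read started at $0$. Apply Jensen's inequality conditionally on $Y$ and on the letters within distance $2\ell$ of $0$. Every $\Lambda_s$ with $|s|\ge3\ell$ has conditional mean $1$, and so
\[
I(X;Y)=\E\ln\Bigl(\frac1n\sum_s\Lambda_s\Bigr)\le\E\ln\Bigl(1+\frac1n\sum_{|s|<3\ell}\Lambda_s\Bigr).
\]
Choose $\epsilon>0$ with $\beta I_1+2\epsilon<1$. With probability $1-n^{-\Omega(1)}$, we have $\Lambda_0\le n^{\beta I_1+\epsilon}$ by Lemma \ref{lem:aep}, and $\Lambda_s\le n^\epsilon\Lambda_0$ for all $|s|<3\ell$ by Markov's inequality. In all cases $\Lambda_s\le1/P(X_s^{s+\ell-1})=e^{O(\ell)}$. Hence $I(X;Y)\le n^{-\Omega(1)}$. The reads are i.i.d. given $X$, so their total information about $X$ is at most $mn^{-\Omega(1)}=o(n)$.

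Divide the sequence into blocks of length $D_0$. If $\NG_{\delta_0}\ge4D_0$, then $\Omega(n/D_0)$ blocks are within edit distance $\delta_0D_0$ of a substring of the output. For a fixed output, (\ref{eq:far}) and a union bound over substrings show that each block has this property with probability $e^{-\Omega(D_0)}$, independently. So the event has probability $e^{-\Omega(n)}$ when $X$ is independent of the output. By the data-processing inequality, its actual probability is at most $(o(n)+\ln2)/\Omega(n)\to0$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:part}}

Since $I_d$ is concave, $\rho$ is submodular. Hence $T$ does not decrease when a new read is added to one of its arguments. Take a partition of all the reads that minimizes $\sum_B(\rho(B)-1)$, and among these one with the most parts.

Every part is solid, for otherwise it could be refined without increasing the sum. Any $j\ge2$ parts have $T\le j-1$, for otherwise merging them would decrease the sum. If a set $S$ meets $j\ge2$ parts, then by monotonicity its intersections with them have $T\le j-1$, so $S$ is not solid. The parts are therefore exactly the solid contigs. A disconnected set has a partition with $T=0$, and so it is not solid. \hfill$\blacksquare$

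\subsection{Proof of Theorem \ref{thm:constach}}

Call an island \emph{$(r,\eta)$-regular} if it has at most $r$ reads, and $|T-(j-1)|\ge\eta$ for every family of $j\ge2$ disjoint nonempty subsets of it.

Divided by $\ell$, the spacings between read starts converge in law to i.i.d. exponential variables of rate $c$. So the size of the island of a typical read is tight. For fixed index sets, $T\cdot(\ln n)/\ell$ is a continuous function of these rescaled spacings, and this function does not depend on $\beta$. Its limit law has at most countably many atoms. We exclude every $\beta$ for which $(j-1)/\beta$ is such an atom for some index sets. For the remaining $\beta$, the following holds.

\begin{quote}
$(*)$ For every $\epsilon>0$, there are $r$ and $\eta$ such that, for large $n$, the expected number of reads outside $(r,\eta)$-regular islands is at most $\epsilon m/2$.
\end{quote}

For $|S|\le r$, the law $p_S$ depends only on which reads are connected, and on the relative positions within each connected component. There are $n^{o(1)}$ possibilities. Let $\bar p_S(y)$ be the maximum of $p_S(y)$ over them, so that $\sum_y\bar p_S(y)\le n^{o(1)}$. It can be computed in polynomial time, by summing over the at most $|\cX|^{r\ell}$ underlying strings.

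The algorithm \emph{accepts} a set $S$ of at most $r$ reads if, for every partition of it into $j\ge2$ parts,
\begin{equation}\label{eq:test}
\bar p_S(Y_S)\ge n^{j-1+\eta/2}\prod_{a=1}^j\bar p_{S_a}(Y_{S_a}).
\end{equation}
It outputs the connected components of the hypergraph of accepted sets.

Suppose that $S$ has $j\ge2$ overlap components. Their reads are independent, so the law of $Y_S$ is at most $\prod_a\bar p_{S_a}$. By (\ref{eq:test}), $S$ is accepted with probability at most $n^{1-j-\eta/2+o(1)}$. The expected number of sets with at most $r$ reads and $j$ components is $O(m^j)$. So the expected number of accepted disconnected sets is at most $n^{1-\eta/2+o(1)}=o(m)$.

Now consider a regular island, and fix a small $\epsilon'>0$. By Markov's inequality, w.h.p. $p_S\le\bar p_S\le n^{\epsilon'}p_S$ at the observed reads, for all its subsets $S$. With Lemma \ref{lem:aep}, this shows that w.h.p. every ratio $\bar p_S/\prod_a\bar p_{S_a}$ lies strictly between $n^{T-\eta/2}$ and $n^{T+\eta/2}$. Its subsets are then accepted exactly when they are solid. So, with $o(m)$ exceptions in expectation, every regular island is output as its solid contigs. The theorem follows from $(*)$. \hfill$\blacksquare$

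\subsection{Proof of Theorem \ref{thm:constconv}}

By $(*)$, it suffices to treat the $(r,\eta)$-regular islands, for fixed $r$ and $\eta$. We condition on the number $M$ of reads, which we may assume to lie in $[m/2,2m]$. The reads then have labels and i.i.d. uniform starts.

Fix the \emph{shape} of a regular island, that is, the relative positions of an ordered tuple of $r'\le r$ reads. Let $B_1,\dots,B_k$ be its solid contigs, where $k\ge2$. Fix one read of $B_1$ and one read of $B_2$, and say that a tuple is \emph{linked} if the list of the former contains the latter. There are $O(\ell^{r'-1})$ such choices for each $r'$.

For $K\subseteq[k]$, let $T_K$ be the value of $T$ on $(B_a)_{a\in K}$. By Lemma \ref{lem:part} and regularity,
\begin{equation}\label{eq:slack}
T_K\le|K|-1-\eta\qquad\text{whenever }|K|\ge2.
\end{equation}
Let $\Lambda_K$ be the ratio between the joint p.m.f. of $(Y_{B_a})_{a\in K}$ under this shape and the product of the p.m.f.'s $p_{B_a}$. Set $\epsilon:=\eta/5$. Call the reads of a tuple \emph{typical} if $n^{T_K-\epsilon}\le\Lambda_K\le n^{T_K+\epsilon}$ for all $K$. By Lemma \ref{lem:aep}, the islands that are not typical contribute $o(m)$.

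Under the product law, the conditional mean of $\Lambda_{[k]}$ given $(Y_{B_a})_{a\in K}$ is $\Lambda_K$. Therefore, under the product law and for any values of these groups,
\begin{equation}\label{eq:ext}
\P\bigl[\text{typical}\mid(Y_{B_a})_{a\in K}\bigr]\le n^{T_K-T_{[k]}+2\epsilon}.
\end{equation}

\emph{Step 1: Breaking the island.} Fix an ordered tuple of $r'$ distinct labels. Let $\mathcal J$ be the event that these reads form an island of the given shape. Let $\mathcal B$ be the event that they form $k$ separate islands, with the shapes of $B_1,\dots,B_k$. This is possible because each $B_a$ is connected. Let $\mathcal V$ be the event that the other reads leave at least $n/\ell^2$ disjoint uncovered intervals of length $r\ell$. Since $c$ is constant, $\P[\mathcal V]\to1$.

Condition on the positions and the values of the other reads. Then $\mathcal J$ has probability at most $n^{1-r'}$. On $\mathcal V$, the event $\mathcal B$ has probability at least $n^{k-r'-o(1)}$. The reads of the tuple have the joint law under $\mathcal J$, and the product law under $\mathcal B$. The lists depend on the reads only through their values. Since $\Lambda_{[k]}\le n^{T_{[k]}+\epsilon}$ on the typical set,
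\begin{equation}\label{eq:switch}
\P[\mathcal J,\mathcal V,\text{typical},\text{linked}]\le n^{1-k+T_{[k]}+\epsilon+o(1)}\,\P[\mathcal B,\text{typical},\text{linked}].
\end{equation}
Summed over tuples and shapes, the events $\mathcal J\cap\mathcal V^c$ contribute $o(1)\cdot M^{r'}\ell^{r'-1}n^{1-r'}=o(m)$.

\emph{Step 2: Counting the completions.} Now condition on all the positions, so that the reads of different islands are independent. Fix two islands in the roles of $B_1$ and $B_2$. Let $Z$ be the number of ways to choose further distinct islands in the roles of $B_3,\dots,B_k$ so that the resulting tuple is typical. Set
\[
\mu:=2\epsilon+\max_{\{1,2\}\subseteq K\subseteq[k]}\bigl(k-|K|+T_K-T_{[k]}\bigr).
\]
We claim that $\E Z^q=O(n^{q\mu})$ for every fixed integer $q$. Expand $Z^q$ as a sum over $q$ completions, and condition on the reads of the two fixed islands and of the first $q-1$ completions. The last completion uses islands already seen in some set of roles $K\supseteq\{1,2\}$, and there are $O(1)$ ways to do so. It uses new islands in the other roles, in $O(n^{k-|K|})$ ways. By (\ref{eq:ext}), the conditional expectation of the number of typical last completions is $O(n^\mu)$. The claim follows by induction on $q$.

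Take $q$ large. By Markov's inequality and a union bound, $Z\le n^{\mu+\epsilon}$ for all choices of the two islands, except with probability $O(n^{-r})$. The exceptional event is negligible, since there are $O(n^r)$ tuples. The lists specify at most $n^{1+o(1)}$ pairs of islands. So the expected number of tuples that satisfy $\mathcal B$ and are typical and linked is at most $n^{1+\mu+\epsilon+o(1)}$.

\emph{Step 3: Conclusion.} Sum (\ref{eq:switch}) over the tuples and over the $n^{o(1)}$ choices made at the start. By Step 2 and (\ref{eq:slack}), the total is at most
\[
n^{1+\max_K(T_K-|K|+1)+4\epsilon+o(1)}\le n^{1-\eta/5+o(1)}=o(m).
\]
This proves the theorem. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:large}}

A single read has $\rho=\beta I_1+o(1)$, and $\rho$ is monotone. So the partition of $j$ reads into singletons has $T\le(j-1)(\beta I_1+o(1))$. This proves the first claim. Now let $\beta I_1>1$, so that $\theta<1$, and let $\epsilon$ be small.

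\emph{Upper bound:} Suppose that no read starts in some stretch of $(1-\theta+\epsilon)\ell$ sites. Reads on its two sides share at most $(\theta-\epsilon)\ell$ sites, and $I_a+I_b-I_{a+b}\le I_\infty$. So splitting a set at this stretch gives $T<1$, and no solid set crosses it. Each of a sequence of disjoint stretches is empty with probability $e^{-c(1-\theta+\epsilon)+o(1)}$, independently. With probability tending to $1$ in the stated limit, there is an empty one within distance $\ell e^{c(1-\theta+2\epsilon)}$ on each side of the given site.

\emph{Lower bound:} Choose $\zeta<\epsilon/2$ so small that $g:=\beta(1-\zeta)I_1-1>3\zeta\beta I_\infty$. Divide the sites into cells of length $\lfloor\zeta\ell\rfloor$. A \emph{bundle} is a set of $d$ reads that start in one cell, where $d$ is a large constant.

A partition of a bundle into $j\ge2$ parts has a part of size at least $d/j$, and so
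\[
T-(j-1)\ge(j-1)g+\beta(1-\zeta)I_{\lceil d/j\rceil}-\beta(1+\zeta)I_\infty-o(1).
\]
This is positive for all $j$ beyond a constant that does not depend on $d$. For the remaining $j$, it is positive once $d$ is large. Hence, bundles are solid.

Consider two bundles in distinct cells whose first sites are at most $(1-\theta-\epsilon)\ell$ apart. All their reads cover $(\theta+\epsilon/2)\ell$ common sites, so
\[
T\ge\beta(\theta+\epsilon/2)(2I_d-I_{2d})>1
\]
for large $d$. By Lemma \ref{lem:part} and the monotonicity of $T$, they lie in the same solid contig.

A cell contains no bundle with probability at most $(1+c)^de^{-\zeta c}$, up to a factor $1+o(1)$. The chain of bundles can break only at $(1-\theta-\epsilon)/\zeta-1$ or more consecutive such cells. For large $c$, this has probability at most $e^{-c(1-\theta-2\epsilon)}$ at a given place. A union bound shows that, with probability tending to $1$, no break occurs within distance $\ell e^{c(1-\theta-3\epsilon)}$ of the given site. Since $\epsilon$ is arbitrary, the proposition follows. \hfill$\blacksquare$

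\end{document}
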